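\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbf{R}}
\def\E{\mathbb{E}}
\def\AA{{\mathcal A}}
\def\one{\mathbf{1}}

\begin{document}

\title[The moments of L\'evy area]{An elementary determinant for the
moments of L\'evy area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\'evy's formulae for the characteristic
function and the moments of the area of a planar Brownian motion. For an
inscribed polygon, the reciprocal of the characteristic function is the
average of two triangular determinants. These tend to the two
exponentials in the hyperbolic cosine.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to find the law, and with it the moments, of
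the signed area between a planar Brownian path and its chord, using only
a Gaussian integral and the row operations for determinants.

We first fix the definitions. A closed polygon with successive vertices
$(x_0,y_0)=(0,0)$, $(x_1,y_1),\ldots,(x_N,y_N)$ has \emph{signed area}
\begin{equation}\label{eq:polygon}
\frac12\sum_{j=1}^N
\bigl(x_{j-1}(y_j-y_{j-1})-y_{j-1}(x_j-x_{j-1})\bigr).
\end{equation}
For a Brownian path the sum is replaced by an It\^o integral.

\begin{definition}
If $B_t=(X_t,Y_t)$ is a standard Brownian motion in $\R^2$ with $B_0=0$,
then its \emph{L\'evy area} at time $T>0$ is
\[ \AA_T=\frac12\int_0^T (X_s\,dY_s-Y_s\,dX_s). \]
We abbreviate $\AA_1$ to $\AA$.
\end{definition}

\begin{theorem}[L\'evy \cite{Levy}]\label{thm:levy}
For all $T>0$ and $z\in\R$,
\[ \E\exp(iz\AA_T)=\bigl(\cosh (zT/2)\bigr)^{-1}. \]
In particular, $\E\exp(iz\AA_{2\pi})=(\cosh\pi z)^{-1}$.
\end{theorem}

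Many proofs are known. Those by series expansion go back to L\'evy; they
diagonalize the area and finish with an infinite product for a hyperbolic
function (for a recent instance see \cite[\S4]{Kawabi}). The short proofs
by stochastic calculus either pass to a Bessel process by a time change
and then change the measure (Yor \cite{Yor}; see also
\cite[\S2.1]{BDW}), or apply It\^o's formula to an exponential whose
coefficients solve a Riccati equation (see \cite[Chapter~II]{Protter}).
Levin and Wildon \cite{LW} compute the moments from the expected signature
of $B$ by counting signed matchings, and Hudson, Schauz and Wu \cite{HSW}
give a variant for It\^o integrals.

The proof below needs no eigenvalues, infinite products, differential
equations or enumeration. It also avoids It\^o's formula, time changes and
Girsanov's theorem. The one thing it asks of the stochastic integral is
that it be the limit of its Riemann sums.

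The closest earlier argument is that of Diaconis and Hough
\cite[Theorem~9 and Appendix~A]{DH}, and our first two steps are theirs:
replace $B$ by a Gaussian random walk, and integrate out one coordinate.
This leads them to the determinant of a symmetric matrix, which they
evaluate asymptotically. We use instead that the quadratic form in
question is $|(I+aS)x|^2$, for a skew-symmetric matrix $S$ of signs, and
that $I+aS$ lies midway between two triangular matrices. The calculation
is then exact and takes a few lines.

Neither of these two facts is new on its own. The factorization is
standard, and is applied to stochastic areas by Kawabi
\cite[\S3]{Kawabi}. The determinant is a special case of Problem~A2 of
the 1978 Putnam competition, and evaluating it by adding a constant to
every entry is a classical trick. Ejsmont and Lehner \cite{EL} use the
characteristic polynomial of the same matrix to obtain the tangent numbers
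in free probability. Our contribution is the proof that results from
putting these ingredients together.

With a few more lines the method also gives the known joint law of
$(X_T,Y_T,\AA_T)$, a problem for which Levin and Wildon suggested their
approach might be useful. This is done in an appendix, on which the main
argument does not depend.

\section{Outline}

The Euler numbers $E_n$ are given by $\sec z=\sum_{n\ge0}E_nz^n/n!$, so
that $E_n=0$ for odd $n$ and $E_0,E_2,E_4,E_6$ are $1,1,5,61$. Alongside
Theorem~\ref{thm:levy} we shall obtain the form of it proved in \cite{LW}.

\begin{theorem}\label{thm:moments}
All moments of $\AA$ are finite, and $\E\AA^n=2^{-n}E_n$ for $n\ge0$.
\end{theorem}

Fix $T>0$. For $N\ge1$ put $t_j=jT/N$, and let $P_N$ be the signed area
\eqref{eq:polygon} of the polygon with vertices
$B_{t_0},\ldots,B_{t_N}$. Everything rests on the following exact formula.

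\begin{theorem}\label{thm:polygon}
If $z\in\R$ and $a=zT/(2N)$, then
\[ \E\exp(izP_N)=\frac{2}{(1+a)^N+(1-a)^N}. \]
\end{theorem}

In \S3 we deduce Theorems~\ref{thm:levy} and~\ref{thm:moments} by letting
$N\to\infty$. In \S4 we prove Theorem~\ref{thm:polygon}.

\section{From polygons to the moments of L\'evy area}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
By \eqref{eq:polygon}, $P_N$ is the left-endpoint Riemann sum for the
It\^o integral $\AA_T$, so $P_N\to\AA_T$ in $L^2$. (Explicitly, the
It\^o isometry gives $\E(\AA_T-P_N)^2=T^2/(4N)$.) Since
$(1\pm zT/(2N))^N\to e^{\pm zT/2}$, Theorem~\ref{thm:polygon} yields
\[ \E\exp(iz\AA_T)=\lim_{N\to\infty}\E\exp(izP_N)
   =\frac{2}{e^{zT/2}+e^{-zT/2}}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
If the characteristic function $\varphi$ of a real random variable $Z$ is
infinitely differentiable, then $Z$ has moments of all orders and
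$\varphi^{(n)}(0)=i^n\E Z^n$ (see \cite[\S XV.4]{Feller}). For $Z=\AA$ the
function $\varphi(z)=(\cosh(z/2))^{-1}$ is smooth on $\R$, and near $0$
\[ \varphi(z)=\sec(iz/2)=\sum_{n=0}^\infty 2^{-n}E_n\frac{(iz)^n}{n!}. \]
Comparing derivatives at $0$ gives the result.
\end{proof}

\begin{remark}
The errors $T^2/(4N)$ are summable along $N=2^k$, so $P_{2^k}\to\AA_T$
almost surely. Both theorems therefore hold equally for L\'evy's
definition of the area by dyadic approximation.
\end{remark}

\section{Proof of Theorem~\ref{thm:polygon}}

\subsection{}
Write the increments of $B$ as
$B_{t_j}-B_{t_{j-1}}=\sqrt{T/N}\,(\xi_j,\eta_j)$. Then $\xi$ and $\eta$
are independent standard Gaussian vectors in $\R^N$. Let $S$ be the
$N\times N$ skew-symmetric matrix with entries $S_{jk}=\sgn(j-k)$. By
\eqref{eq:polygon},
\begin{equation}\label{eq:bilinear}
zP_N=\frac{zT}{2N}\sum_{k<j}(\xi_k\eta_j-\eta_k\xi_j)
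    =a\langle\eta,S\xi\rangle .
\end{equation}

\begin{lemma}\label{lem:gauss}
For real $a$ the matrix $I+aS$ is invertible, and
\[ \E\exp\bigl(ia\langle\eta,S\xi\rangle\bigr)=|\det(I+aS)|^{-1}. \]
\end{lemma}

\begin{proof}
Skew-symmetry gives $\langle x,Sx\rangle=0$, so by Pythagoras
\[ |x|^2+a^2|Sx|^2=|(I+aS)x|^2 \qquad (x\in\R^N). \]
In particular $I+aS$ is invertible. Integrating first over $\eta$ and then
over $\xi$, we get
\[ \E e^{ia\langle\eta,S\xi\rangle}=\E e^{-a^2|S\xi|^2/2}
   =(2\pi)^{-N/2}\int_{\R^N}e^{-|(I+aS)x|^2/2}\,dx . \]
Now substitute $y=(I+aS)x$.
\end{proof}

\subsection{}
It remains to evaluate the determinant.

\begin{lemma}\label{lem:det}
$\det(I+aS)=\frac12\bigl((1+a)^N+(1-a)^N\bigr)$.
\end{lemma}

\begin{proof}
Add $b$ to every entry of $I+aS$, and call the resulting determinant
\[ D(b)=\begin{vmatrix}
1+b & b-a & \cdots & b-a\\
b+a & 1+b & \ddots & \vdots\\
\vdots & \ddots & \ddots & b-a\\
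b+a & \cdots & b+a & 1+b
\end{vmatrix}. \]
Subtracting the first row from each of the others leaves $b$ in the first
row only. Hence $D$ is an affine function of $b$, and so
$D(0)=\frac12(D(a)+D(-a))$. At $b=\pm a$ the matrix is triangular, so
$D(\pm a)=(1\pm a)^N$.
\end{proof}

This determinant equals $\sum_k\binom{N}{2k}a^{2k}$, which is positive.
Theorem~\ref{thm:polygon} therefore follows from \eqref{eq:bilinear} and
the two lemmas. \qed

\section{Appendix: The area together with the endpoint}

The following form of L\'evy's formula \cite{Levy} is the Fourier
transform of the heat kernel on the Heisenberg group. It comes from the
same function $D$. For a similar use of a rank-one perturbation, see
\cite[\S3]{Kawabi}.

\begin{theorem}
For $w\in\R^2$ and real $z\ne0$,
\[ \E\exp\bigl(iz\AA_T+i\langle w,B_T\rangle\bigr)
   =\frac{1}{\cosh(zT/2)}
    \exp\Bigl(-\frac{|w|^2}{z}\tanh\frac{zT}{2}\Bigr). \]
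\end{theorem}

\begin{proof}
Rotations preserve both the law of $B$ and the area, so we may take
$w=(|w|,0)$. Then $\langle w,B_T\rangle=c\langle\one,\xi\rangle$, where
$c=|w|\sqrt{T/N}$ and $\one\in\R^N$ is the all-ones vector. Put $M=I+aS$
and define $u$ by $M^{\top}u=\one$. As in Lemma~\ref{lem:gauss},
\begin{align*}
\E\exp\bigl(izP_N+i\langle w,B_T\rangle\bigr)
&=(2\pi)^{-N/2}\int_{\R^N}e^{-|Mx|^2/2+ic\langle u,Mx\rangle}\,dx\\
&=D(0)^{-1}e^{-c^2|u|^2/2}.
\end{align*}
By skew-symmetry, $|u|^2=\langle u,Mu\rangle=\langle\one,u\rangle$. Since
$M+a\one\one^{\top}=(I+a\one u^{\top})M$, taking determinants gives
$D(a)=(1+a|u|^2)D(0)$. Hence, as $N\to\infty$,
\[ \frac{c^2|u|^2}{2}=\frac{|w|^2}{z}\Bigl(\frac{D(a)}{D(0)}-1\Bigr)
   \longrightarrow
   \frac{|w|^2}{z}\Bigl(\frac{e^{zT/2}}{\cosh(zT/2)}-1\Bigr)
   =\frac{|w|^2}{z}\tanh\frac{zT}{2}. \]
The theorem follows, because $D(0)\to\cosh(zT/2)$ and $P_N\to\AA_T$
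in~$L^2$.
\end{proof}

\end{document}
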